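\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\Pb}{\overline P^{\star}}
\newcommand{\Qb}{\overline Q}
\newcommand{\post}{\widehat\pi_{\bX}}
\newcommand{\cB}{{}^{\mathsf c}\!\sB}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

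\begin{document}
\title[Concentration of Bayes-like posteriors]{A short proof of the
concentration of Bayes-like posterior distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Posterior concentration -- Robust tests -- Gibbs measure --
Misspecification -- Doubling condition.}
\subjclass{Primary 62G05, 62G35, 62F15}

\begin{abstract}
From a prior, a loss and a family of robust tests, Baraud built a posterior
distribution that concentrates around the law of the data even when the model
is misspecified. We give a short proof of his three concentration theorems. It
rests on a deterministic upper bound for the posterior density, which follows
from Jensen's inequality and the antisymmetry of the tests. All three theorems
are then read from a single inequality, which only requires the Laplace
transform of one test. The proof is self-contained, covers all the original
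values of the tuning parameters and gives smaller constants: $38$ instead of
$220$ for the total variation loss, and $72$ instead of $1694$ for the squared
Hellinger loss.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent observations and let $\Pb$ be the average
of their distributions. Given a family $\sM$ of candidates for $\Pb$, a prior
$\pi$ on $\sM$ and a loss $\ell$, one looks for a data-dependent distribution
on $\sM$ that gives most of its mass to a small $\ell$-ball around $\Pb$,
whether or not $\Pb$ belongs to $\sM$.

For the Bayes posterior, concentration rates were obtained by Ghosal, Ghosh and
van der Vaart~\citeyearpar{GGV}. Birg\'e~\citeyearpar{Birge} gave nonasymptotic
bounds in which complexity is measured by the ratio of the prior masses of two
concentric balls. The Bayes posterior is, however, sensitive to
misspecification. Baraud and Birg\'e~\citeyearpar{BB20} obtained a robust
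substitute under a combinatorial condition on $\sM$.
Baraud~\citeyearpar{Bar24} removed this condition by combining the tests of
Baraud~\citeyearpar{Bar21} with Gibbs measures, in the spirit of
Catoni~\citeyearpar{Catoni}. His Theorems~1, 2 and~3 bound the concentration
radius of the resulting posterior by an approximation term plus a term that
depends on the model only through the prior masses of balls. These are the
theorems we reprove.

Two recent papers are closely related. Baraud and Romon~\citeyearpar{BR} extend
the construction to general observations, Poisson processes among them, under
a hypothesis on the Laplace transform of a linear combination of two tests.
Khribch and Alquier~\citeyearpar{KA} analyse a different posterior, based on a
soft maximum of Hellinger tests, by PAC-Bayesian inequalities. Their complexity
term is a Kullback--Leibler divergence to the prior, which leads to a factor
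$\log n$ in parametric models that is absent from the theorems considered here.
Our comparison of proofs is with Baraud~\citeyearpar{Bar24} only.

The original proof splits the sample space according to whether the normalising
constant of the posterior exceeds a tuned threshold. It controls the two parts
by three applications of an inequality of Audibert and
Catoni~\citeyearpar{AC}, which exchanges an expectation and a harmonic mean. It
then sums over dyadic shells around an auxiliary point of $\sM$. The
computation of the exponents is carried out for each theorem in turn.

We use neither the threshold, nor the exchange inequality, nor the shells. The
argument has three steps.
\begin{enumerate}[label=(\alph*)]
\item We bound the posterior density for each fixed value of the data
(Lemma~\ref{lem-det}). The random denominators are averaged over a ball, where
the tests cancel by antisymmetry.
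\item This bounds the posterior mass of a set by a product $UW$ of two
integrals of exponentials of tests. A probability is at most its square root,
so the expected mass is at most $(\E U\,\E W)^{1/2}$
(Proposition~\ref{prop-main}). No triangle inequality and no regularity of the
prior have been used so far.
\item The doubling condition on the prior implies that the mass of a ball grows
at most exponentially with its radius (Lemma~\ref{lem-growth}). The remaining
integrals are then integrals of exponential functions on a half-line.
\end{enumerate}

Some ingredients are borrowed. The starting inequalities \eqref{eq-tilt} appear
in the proofs of Lemmas~5 and~6 of Baraud~\citeyearpar{Bar24}, and we use the
same classical bounds of Hoeffding and Bennett as he does. Restricting the
prior to a ball and applying Jensen's inequality is the usual way to bound a
Bayesian denominator; see Lemma~8.1 in Ghosal, Ghosh and van der
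Vaart~\citeyearpar{GGV}. Square roots and other fractional powers of posterior
quantities are familiar from Walker~\citeyearpar{Walker} and
Zhang~\citeyearpar{Zhang}.

Sections~\ref{sec-setting} and~\ref{sec-constr} recall the setting and the
posterior. The theorems are stated in Section~\ref{sec-main} and their
constants are evaluated in Section~\ref{sec-appl}. Section~\ref{sec-proofs}
contains their proofs. In Section~\ref{sec-other} we check that our conditions
on the tuning parameters follow from the original ones.

\section{The statistical setting}\label{sec-setting}
The coordinates of $\bX=(X_1,\ldots,X_n)$ are independent, with distributions
$P_1^\star,\ldots,P_n^\star$ on $(E,\cE)$. As in Baraud~\citeyearpar{Bar24},
the average $\Pb=n^{-1}\sum_{i}P_i^\star$ is assumed to lie in a given set
$\sP$ of probabilities; the law of $\bX$ is otherwise arbitrary. The model is a
set $\sM$ of probabilities, or of finite signed measures, with a
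$\sigma$-algebra $\cA$ and a probability $\pi$. The loss is a function
$\ell:(\sP\cup\sM)\times\sM\to\R_+$ which does not vanish identically.

We write $\sB(P,r)=\{Q\in\sM,\ \ell(P,Q)\le r\}$, and $\cB(P,r)$ for its
complement in $\sM$. The symbols $\E_S$ and $\Var_S$ refer to one observation
with law $S$, while $\E$ and $\P$ refer to $\bX$. Minima and maxima are denoted
by $\wedge$ and $\vee$. Statements of Baraud~\citeyearpar{Bar24} are numbered
as in the arXiv version.

\section{Construction of the posterior distribution}\label{sec-constr}
\subsection{The loss and the tests}
The following four assumptions are those of Baraud~\citeyearpar{Bar24}.

\begin{ass}\label{A1}
The function $\ell(S,\cdot)$ is $\cA$-measurable for each $S\in\sP\cup\sM$.
\end{ass}

\begin{ass}\label{A2}
For some $\tau>0$ and all $S\in\sP$, $P,Q\in\sM$,
\[
\ell(S,Q)\le\tau[\ell(S,P)+\ell(P,Q)]\quad\text{and}\quad
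\ell(P,Q)\le\tau[\ell(S,P)+\ell(S,Q)].
\]
\end{ass}

If $\tau<1$, inserting the second inequality in the first gives
$(1-\tau)\ell(S,Q)\le\tau\ell(S,P)$ for all $P,Q\in\sM$. The concentration
bounds below then hold trivially with the constant $\tau/(1-\tau)$, since the
ball contains all of $\sM$. We therefore take $\tau\ge1$ from now on.

\begin{ass}\label{A3}
There are real-valued functions $t_{(P,Q)}$ on $E$ and numbers $a_0,a_1>0$ such
that, for all $S\in\sP$ and $P,Q\in\sM$:
\begin{enumerate}[label=(\roman*)]
\item $t_{(P,Q)}(x)$ is jointly measurable in $(x,P,Q)$;
\item $t_{(P,Q)}=-t_{(Q,P)}$;
\item $\E_S[t_{(P,Q)}]\le a_0\ell(S,P)-a_1\ell(S,Q)$;
\item $\sup t_{(P,Q)}-\inf t_{(P,Q)}\le1$.
\end{enumerate}
\end{ass}

We set $\rho=a_0/a_1$. Taking $P=Q$ in (iii) shows that $\rho\ge1$.

\begin{ass}\label{A4}
Assumption~\ref{A3} holds and, for some $a_2>0$ and all $S\in\sP$,
$P,Q\in\sM$,
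\[
\Var_S[t_{(P,Q)}]\le a_2[\ell(S,P)+\ell(S,Q)].
\]
\end{ass}

\subsection{The posterior}
Fix $\beta>0$, and $c>0$ such that $c_0=1+c-c\rho$ is positive. Note that
$c_0\le1$. We also write
\[
c_1=1+c,\qquad c_2=2+c,\qquad b=c+c_1=1+2c.
\]
Let $\gT(\bX,P,Q)=\sum_{i=1}^nt_{(P,Q)}(X_i)$, and let
$\widetilde\pi_{\bX}(\cdot|P)$ be the probability whose density with respect to
$\pi$ is proportional to $Q\mapsto\exp[c_1\beta\gT(\bX,P,Q)]$. The posterior
$\post$ is defined by
\[
\frac{d\post}{d\pi}(P)=\frac{e^{-\beta\gT(\bX,P)}}
{\int_{\sM}e^{-\beta\gT(\bX,P')}d\pi(P')},\qquad
\gT(\bX,P)=\int_{\sM}\gT(\bX,P,Q)\,d\widetilde\pi_{\bX}(Q|P).
\]

\section{The main results}\label{sec-main}
\subsection{The complexity of the prior}
Fix $\gamma>0$. For $P\in\sM$, let $\cR(\beta,P)$ be the set of those
$r\ge1/(n\beta a_1)$ for which
\begin{equation}\label{eq-doubling}
0<\pi(\sB(P,2r'))\le e^{\gamma n\beta a_1r'}\pi(\sB(P,r'))
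\quad\text{for all }r'\ge r.
\end{equation}
This set contains all large $r$. We put
\[
r_n(\beta,P)=\inf\cR(\beta,P),\qquad
\sM(\beta)=\{P\in\sM,\ r_n(\beta,P)\le\beta/a_1\}.
\]
Note that $\sM(\beta)$ is empty unless $\beta\ge1/\sqrt n$.

\subsection{A general result}
Let $L=(b^2+c_2^2)/8$.

\begin{thm}\label{thm1}
Let Assumptions~\ref{A1}, \ref{A2} and~\ref{A3} hold, let
$\gamma<(c_0\wedge c)/\tau$, and suppose that $\sM(\beta)$ is not empty. Then,
for all $\xi>0$,
\begin{equation}\label{eq-conc}
\E\left[\post\left(\cB(\Pb,\kappa_0r)\right)\right]\le e^{-\xi},
\end{equation}
where
\[
r=\inf_{P\in\sM(\beta)}\ell(\Pb,P)
+\frac1{a_1}\left(\beta+\frac{2\xi}{n\beta}\right)
\]
and
\[
\kappa_0=\frac1{c_0-\tau\gamma}\left[(3+2c)\tau\rho+3\tau\gamma
+3\log\frac{c_0\wedge c}{(c_0\wedge c)-\tau\gamma}+L\right].
\]
\end{thm}

This contains Theorem~1 of Baraud~\citeyearpar{Bar24}, which requires
$\gamma<(c_0\wedge c)/(2\tau)$ and has $2e^{-\xi}$ in place of $e^{-\xi}$. As
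there, $\kappa_0$ only depends on $c,\tau,\gamma$ and $\rho$. Here and in the
next two theorems, Markov's inequality turns \eqref{eq-conc} into
\[
\P\left[\post\left(\cB(\Pb,\kappa_0r)\right)\ge e^{-\xi/2}\right]\le e^{-\xi/2}.
\]

\subsection{A refined result under Assumption~\ref{A4}}
For $z>0$, let $\phi(z)=2(e^z-1-z)/z^2$. Its power series shows that $\phi$ is
increasing and larger than $1$. Under Assumption~\ref{A4} we set
\begin{equation}\label{eq-eta}
\eta(u)=\frac{a_2}{2a_1}\,u\beta\,\phi(u\beta)\quad\text{for }u>0,
\end{equation}
and
\begin{equation}\label{eq-s}
\begin{gathered}
s_1=c_0-b\,\eta(b),\qquad s_2=c\,[1-\eta(b)],\qquad s_3=c_2[1-\eta(c_2)],\\
s=s_1\wedge s_2\wedge s_3,\qquad K=c_1[\rho+\eta(b)]+c_2[\rho+\eta(c_2)].
\end{gathered}
\end{equation}

\begin{thm}\label{thm2}
Let Assumptions~\ref{A1}, \ref{A2} and~\ref{A4} hold and let
$0<\gamma<s/\tau$. Then \eqref{eq-conc} holds for all $\xi>0$ with
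\[
r=\inf_{P\in\sM}\left[\ell(\Pb,P)+r_n(\beta,P)\right]+\frac{2\xi}{n\beta a_1}
\]
and
\[
\kappa_0=\frac1{s_1-\tau\gamma}
\left[\tau K+3\tau\gamma+3\log\frac{s}{s-\tau\gamma}\right].
\]
\end{thm}

The constant only depends on $\rho,a_2/a_1,c,\tau,\beta$ and $\gamma$.
Theorem~2 of Baraud~\citeyearpar{Bar24} is stated in terms of
$\overline c=\overline c_1\wedge\overline c_2\wedge\overline c_3$, where, with
$v=\beta a_2/a_1$,
\begin{align*}
\overline c_1&=c_0-\tau^2v\,\phi(b\beta)(1+2c+2c^2),\\
\overline c_2&=c-\tau^2v\,\phi(b\beta)c^2,\\
\overline c_3&=c_2-\tau^2v\,\phi((3+2c)\beta)c_2^2.
\end{align*}
It requires $\overline c>0$ (written there as $\beta<\beta_0$) and
$\gamma<\overline c/(2\tau)$. The next result shows that it is contained in
Theorem~\ref{thm2}.

\begin{prop}\label{prop-range}
If $\overline c>0$, then $s\ge\overline c/2$ and $K/s_1\le4(\rho+1)/v^2$.
\end{prop}

\subsection{Concentrated priors}
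\begin{thm}\label{thm3}
Let Assumptions~\ref{A1}, \ref{A2} and~\ref{A3} hold. Suppose that
$\Qb\in\sM$ and $\varepsilon,\xi>0$ satisfy
\[
\pi\left(\cB(\Qb,\varepsilon)\right)\le
e^{-(2\xi+1)}\pi\left(\sB(\Qb,\varepsilon)\right).
\]
Then \eqref{eq-conc} holds with
\[
r=\ell(\Pb,\Qb)\vee(\beta/a_1)\vee\varepsilon,\qquad
\kappa_0=[2(3+2c)\tau\rho+L]/c_0.
\]
If Assumption~\ref{A4} holds and $s>0$, then \eqref{eq-conc} also holds with
$r=\ell(\Pb,\Qb)\vee\varepsilon$ and $\kappa_0=2\tau K/s_1$.
\end{thm}

By Proposition~\ref{prop-range}, the second part applies whenever
$\overline c>0$, and its constant may then be replaced by $8\tau(\rho+1)/v^2$,
which is free of $c$. This gives Theorem~3 of Baraud~\citeyearpar{Bar24}.

\section{Applications to classical loss functions}\label{sec-appl}
We evaluate $\kappa_0$ for the tests and the tuning parameters chosen in
Sections~5 and~7.2 of Baraud~\citeyearpar{Bar24}.

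For the total variation and $\mathbb{L}_j$-losses, $\tau=1$, $\rho=3$, $c=1/3$
and $\gamma=1/100$. Then $c_0=1/3$ and $L=37/36$, and Theorem~\ref{thm1}
applies.

For the squared Hellinger loss, $\tau=2$, $\rho=32/3$, $a_2/a_1=4\sqrt2$,
$c=1/125$ and $\beta=2\gamma=1/500$. Theorem~\ref{thm2} applies with $K<32.2$,
$s_1>0.916$ and $s>0.0079$.

For the total variation loss and the translates of the density
$\alpha x^{\alpha-1}$ on $(0,1]$, with $0<\alpha\le1$, the values are $\tau=1$,
$\rho=3$, $a_2/a_1=2$, $c=\beta=1/10$ and $\gamma=1/100$. Theorem~\ref{thm2}
applies with $K<10.22$, $s_1>0.65$ and $s>0.087$.

The following values of $\kappa_0$ are therefore admissible.
\begin{center}
\begin{tabular}{lrr}
\toprule
 & Baraud (2024) & This paper\\
\midrule
Total variation and $\mathbb{L}_j$ & 220 & 38\\
Squared Hellinger & 1694 & 72\\
Translation model & 144 & 17\\
\bottomrule
\end{tabular}
\end{center}

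\section{Proofs of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}
\label{sec-proofs}
For $P,Q\in\sM$ and $u>0$, we set
\[
d(P)=n\beta a_1\ell(\Pb,P),\quad H(P,Q)=\beta\gT(\bX,P,Q),\quad
F_u(P)=\int_{\sM}e^{uH(P,Q)}d\pi(Q).
\]
Since $\E H(P,Q)=n\beta\,\E_{\Pb}[t_{(P,Q)}]$, Assumption~\ref{A3} gives
\begin{equation}\label{eq-mean}
\E H(P,Q)\le\rho d(P)-d(Q)\quad\text{and}\quad
|H(P,Q)-\E H(P,Q)|\le n\beta.
\end{equation}
We treat two cases at once.
\begin{itemize}
\item \emph{Case I}: Assumption~\ref{A3} holds, $\eta\equiv0$ and
$\delta=n\beta^2/8$.
\item \emph{Case II}: Assumption~\ref{A4} holds, $\eta$ is given by
\eqref{eq-eta} and $\delta=0$.
\end{itemize}
In both cases $s_1,s_2,s_3,s$ and $K$ are defined by \eqref{eq-s}, and $s>0$
under the hypotheses of the theorems. We put $\Delta=(b^2+c_2^2)\delta$. In
Case~I, therefore, $s_1=c_0$, $s=c_0\wedge c$, $K=(3+2c)\rho$ and
$\Delta=Ln\beta^2$.

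The independence of the data is used only through the following standard bound,
whose proof is in Section~\ref{sec-prelim}.

\begin{lem}\label{lem-laplace}
In both cases, for all $P,Q\in\sM$ and $u>0$,
\[
\log\E e^{uH(P,Q)}\le
u\bigl[(\rho+\eta(u))d(P)-(1-\eta(u))d(Q)\bigr]+\delta u^2.
\]
\end{lem}

\subsection{Main part of the proofs}
Let $B\in\cA$ be any set with $\pi(B)>0$ on which $d$ is bounded by some number
$m$. Let $\pi_B=\pi(\cdot|B)$ and $\av f=\int f\,d\pi_B$.

\begin{lem}\label{lem-det}
For every value of $\bX$ and every $P\in\sM$,
\[
\frac{d\post}{d\pi}(P)\le
\frac{F_c(P)\av{e^{c_1H(\cdot,P)}}\av{F_{c_2}}}{\pi(B)^3}.
\]
\end{lem}

\begin{proof}
By \eqref{eq-mean} and antisymmetry,
$-n\beta-\rho d(Q)\le H(P,Q)\le n\beta+\rho d(P)$. Hence $0<F_u<\infty$, and
all the functions averaged below are bounded on $B$.

Jensen's inequality under $\widetilde\pi_{\bX}(\cdot|P)$, applied to
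$e^{\pm H(P,\cdot)}$, gives
\begin{equation}\label{eq-tilt}
\frac{F_{c_1}(P)}{F_{c_2}(P)}\le e^{-\beta\gT(\bX,P)}\le
\frac{F_c(P)}{F_{c_1}(P)}.
\end{equation}
Jensen's inequality under $\pi_B$ gives
$\int_{\sM}e^fd\pi\ge\pi(B)\av{e^f}\ge\pi(B)e^{\av f}$. In particular,
\begin{equation}\label{eq-F}
\log F_{c_1}(P)\ge\log\pi(B)-c_1\av{H(\cdot,P)}.
\end{equation}
By \eqref{eq-tilt} and \eqref{eq-F}, the numerator of the posterior density
satisfies
\[
e^{-\beta\gT(\bX,P)}\le\frac{F_c(P)\,e^{c_1\av{H(\cdot,P)}}}{\pi(B)}
\le\frac{F_c(P)\av{e^{c_1H(\cdot,P)}}}{\pi(B)}.
\]
Now average \eqref{eq-F} over $P\sim\pi_B$. The last term vanishes because $H$
is antisymmetric, so $\av{\log F_{c_1}}\ge\log\pi(B)$. The denominator thus
satisfies
\[
\int_{\sM}e^{-\beta\gT(\bX,P)}d\pi(P)\ge
\int_{\sM}\frac{F_{c_1}}{F_{c_2}}\,d\pi
\ge\pi(B)\,e^{\av{\log F_{c_1}}-\av{\log F_{c_2}}}
\ge\frac{\pi(B)^2}{\av{F_{c_2}}}.\qedhere
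\]
\end{proof}

For $\sigma>0$ and $A\in\cA$, let
\[
Z(\sigma,A)=\frac1{\pi(B)}\int_Ae^{-\sigma d(P)}d\pi(P).
\]

\begin{prop}\label{prop-main}
In both cases, for all $A\in\cA$,
\[
\bigl(\E[\post(A)]\bigr)^2\le
e^{Km+\Delta}\,Z(s_1,A)\,Z(s_2,\sM)\,Z(s_3,\sM).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem-det}, $\post(A)\le UW$, where
\begin{align*}
U&=\frac1{\pi(B)^2}\int_A\int_{\sM}\int_B
e^{cH(P,Q')+c_1H(Q,P)}\,d\pi_B(Q)\,d\pi(Q')\,d\pi(P),\\
W&=\frac1{\pi(B)}\int_{\sM}\int_Be^{c_2H(Q,Q')}\,d\pi_B(Q)\,d\pi(Q').
\end{align*}
As $\post(A)\le1$, we also have $\post(A)\le\sqrt{UW}$. The Cauchy--Schwarz
inequality then gives $(\E[\post(A)])^2\le\E U\,\E W$.

Let $Q\in B$, so that $d(Q)\le m$. Since $c+c_1=b$, H\"older's inequality and
Lemma~\ref{lem-laplace} yield
\begin{align*}
\log\E e^{cH(P,Q')+c_1H(Q,P)}
&\le\frac cb\log\E e^{bH(P,Q')}+\frac{c_1}b\log\E e^{bH(Q,P)}\\
&\le c_1[\rho+\eta(b)]m+\delta b^2-s_1d(P)-s_2d(Q'),
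\end{align*}
where we used $c_1[1-\eta(b)]-c[\rho+\eta(b)]=s_1$. Lemma~\ref{lem-laplace}
also gives
\[
\log\E e^{c_2H(Q,Q')}\le c_2[\rho+\eta(c_2)]m+\delta c_2^2-s_3d(Q').
\]
By Tonelli's theorem, these two bounds show that $\E U\,\E W$ is at most the
stated quantity.
\end{proof}

The three factors $1/\pi(B)$ of Lemma~\ref{lem-det} have been matched with
three integrals against $\pi$. This is why the theorems involve ratios of prior
masses and not $\log[1/\pi(B)]$.

\subsection{Preliminary results}\label{sec-prelim}
\begin{proof}[Proof of Lemma~\ref{lem-laplace}]
We recall the bounds of Hoeffding and Bennett. Let $Y$ be centred, with values
in an interval of length $1$, and let $\psi(z)=\log\E e^{zY}$ for $z\ge0$. Then
$\psi(0)=\psi'(0)=0$, and $\psi''(z)$ is the variance of $Y$ under the law
tilted by $e^{zY}$. This variance is at most $1/4$. It is also at most
$\E[Y^2e^{zY}]/\E e^{zY}\le e^z\E Y^2$, because $Y\le1$ and $\E e^{zY}\ge1$.
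Integrating twice,
\[
\psi(z)\le z^2/8\qquad\text{and}\qquad\psi(z)\le z^2\phi(z)\,\E Y^2/2.
\]
Apply this with $z=u\beta$ to the independent variables
$Y_i=t_{(P,Q)}(X_i)-\E t_{(P,Q)}(X_i)$, and use \eqref{eq-mean}. The first
bound gives Case~I. The second gives Case~II, since
\begin{align*}
\sum_{i=1}^n\E Y_i^2
&\le\sum_{i=1}^n\E\bigl(t_{(P,Q)}(X_i)-\E_{\Pb}[t_{(P,Q)}]\bigr)^2\\
&=n\Var_{\Pb}[t_{(P,Q)}]\le\frac{a_2}{a_1\beta}[d(P)+d(Q)].\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem-growth}
Let $\Qb\in\sM$, $\overline r\in\cR(\beta,\Qb)$, $B=\sB(\Qb,\overline r)$ and
$x=n\beta a_1[\ell(\Pb,\Qb)+\overline r]$. Then $\pi(B)>0$, $d\le\tau x$ on $B$
and, for all $\sigma>\tau\gamma$ and $y\ge0$,
\[
Z(\sigma,\{d\ge y\})\le\frac{\sigma}{\sigma-\tau\gamma}\,
e^{\tau\gamma x-(\sigma-\tau\gamma)y}.
\]
\end{lem}

\begin{proof}
Let $G(z)=\pi(\{P\in\sM,\ n\beta a_1\ell(\Qb,P)\le z\})$ and
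$R=n\beta a_1\overline r$. By \eqref{eq-doubling},
$0<G(2z)\le e^{\gamma z}G(z)$ for $z\ge R$, so $\pi(B)=G(R)>0$. We claim that
\[
G(z)\le e^{\gamma z}\pi(B)\quad\text{for all }z\ge0.
\]
This is clear on $[0,R]$. It holds on $[R,2R]$ because
$G(2R)\le e^{\gamma R}\pi(B)$. If it holds at some $z\ge R$, it holds at $2z$,
which proves the claim.

The first inequality of Assumption~\ref{A2} gives $d\le\tau x$ on $B$. The
second gives $n\beta a_1\ell(\Qb,P)\le\tau[x+d(P)]$, hence
$\pi(\{d\le z\})\le G(\tau(x+z))$. Therefore
\[
\int_{\{d\ge y\}}e^{-\sigma d}d\pi
=\int_y^\infty\sigma e^{-\sigma z}\pi(\{y\le d\le z\})\,dz
\le\pi(B)\int_y^\infty\sigma e^{-\sigma z+\tau\gamma(x+z)}dz,
\]
which is the result.
\end{proof}

\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}}
Theorem~\ref{thm1} corresponds to Case~I and Theorem~\ref{thm2} to Case~II. In
both, $\tau\gamma<s$. Let
\[
C=\tau K+3\tau\gamma+3\log\frac{s}{s-\tau\gamma}\ge1.
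\]
Take $\Qb$, $\overline r$, $B$ and $x$ as in Lemma~\ref{lem-growth}, and note
that $x\ge1$. Apply Proposition~\ref{prop-main} with $m=\tau x$ and
$A=\{d\ge y\}$, and bound its three factors $Z$ by Lemma~\ref{lem-growth}.
Since $s_i/(s_i-\tau\gamma)\le s/(s-\tau\gamma)$, we get
\begin{equation}\label{eq-final}
\bigl(\E[\post(\{d\ge y\})]\bigr)^2\le
\exp\left[Cx+\Delta-(s_1-\tau\gamma)y\right]\quad\text{for all }y\ge0.
\end{equation}
The left-hand side does not depend on $(\Qb,\overline r)$, so we may replace
$x$ by its infimum
\[
x^\star=n\beta a_1\inf_{P\in\sM}\left[\ell(\Pb,P)+r_n(\beta,P)\right].
\]
Choose $y=\kappa_0n\beta a_1r$, so that $\cB(\Pb,\kappa_0r)\subset\{d\ge y\}$.

In Theorem~\ref{thm1}, $(s_1-\tau\gamma)\kappa_0=C+L$ and $\Delta=Ln\beta^2$,
while $n\beta a_1r\ge(x^\star\vee n\beta^2)+2\xi$ by the definition of
$\sM(\beta)$. In Theorem~\ref{thm2}, $(s_1-\tau\gamma)\kappa_0=C$, $\Delta=0$
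and $n\beta a_1r=x^\star+2\xi$. In both cases the exponent in \eqref{eq-final}
is at most $-2\xi$, which proves \eqref{eq-conc}.\qed

\subsection{Proof of Theorem~\ref{thm3}}
The two parts correspond to Cases~I and~II. Take $B=\sB(\Qb,\varepsilon)$. The
hypothesis on the prior gives $1\le(1+e^{-1})\pi(B)$, so $Z(s_2,\sM)$ and
$Z(s_3,\sM)$ are at most $1+e^{-1}$. By Assumption~\ref{A2}, we may take
$m=2\tau n\beta a_1r$.

Let $y=\kappa_0n\beta a_1r$ and $A=\{d>y\}=\cB(\Pb,\kappa_0r)$. The choice of
$\kappa_0$ ensures that $s_1y\ge Km+\Delta$; in Case~I we use $\beta\le a_1r$.
Since $K\ge1\ge s_1$, it follows that $y\ge m$. Hence $A$ does not meet $B$,
and $Z(s_1,A)\le e^{-s_1y-2\xi-1}$. Proposition~\ref{prop-main} now gives
\[
\bigl(\E[\post(A)]\bigr)^2\le e^{-2\xi-1}(1+e^{-1})^2\le e^{-2\xi}.\qed
\]

\section{Other proofs}\label{sec-other}
\begin{proof}[Proof of Proposition~\ref{prop-range}]
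Let $\omega=v\,\phi(b\beta)\ge v$ and $q=1+2c+2c^2$. Then
$\eta(b)=b\omega/2$, $b\le q$ and $b^2/2=q-1/2$. As $\tau\ge1$, we have
$q\omega\le c_0-\overline c_1<1$. It follows that
\[
s_1=c_0-q\omega+\frac\omega2\ge\overline c_1+\frac v2
\qquad\text{and}\qquad
s_2\ge c\left(1-\frac{q\omega}2\right)\ge\frac c2\ge\frac{\overline c_2}2.
\]
Since $\phi$ is increasing,
$s_3=c_2-v\,\phi(c_2\beta)c_2^2/2\ge\overline c_3$. Hence
$s\ge\overline c/2$.

In particular $\eta(b)$ and $\eta(c_2)$ are smaller than $1$, so
$K\le2c_2(\rho+1)$. Finally, $\overline c_3>0$ implies $c_2\le1/v$, and the
bound on $K/s_1$ follows from $s_1\ge v/2$.
\end{proof}

\end{document}
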